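\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,cite,array}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{eg}{Example}

\begin{document}
\title{Mutually Orthogonal Complementary Sets of Length $2^{m-1}+2^{t}$ from a Single Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Chen, and Liu used generalized Boolean functions (GBFs) to construct mutually orthogonal complementary sets (MOCSs) of length $2^{m-1}+2^{t}$ whose set size is half the flock size. We prove their three constructions together by one pairing of the terms of a correlation sum. Each sequence element is encoded by a list of binary words, and a term is cancelled by complementing the letter just before the first disagreement of its two lists. The proof uses no auxiliary lemma and treats all time-shifts alike, including the zero shift. It also attains the ratio $1/2$ for every $t$ and every ordering of the variables.
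\end{abstract}

\section{Introduction}
Golay \cite{Golay} studied pairs of sequences whose aperiodic autocorrelations cancel at every nonzero time-shift. Tseng and Liu \cite{Tseng} allowed more than two sequences, which gives a Golay complementary set (GCS), and considered families of GCSs with vanishing cross-correlation sums, called mutually orthogonal complementary sets (MOCSs). The number $M$ of GCSs in such a family is at most the number $N$ of sequences in each, and equality defines a complete complementary code (CCC) \cite{Suehiro}. In multicarrier code division multiple access, $M$ counts users and $N$ counts subcarriers, so a large ratio $M/N$ is desirable.

Davis and Jedwab \cite{DJ} and Paterson \cite{Paterson} described complementary sequences of power-of-two length by generalized Boolean functions (GBFs), and CCCs of these lengths followed in \cite{Rathinakumar,Chen08}. Chen \cite{Chen16} reached other lengths for GCSs by truncation. Wu, Chen, and Liu \cite{WCL} then constructed truncated GCSs and MOCSs of length $2^{m-1}+2^{t}$, their main result being that $M/N=1/2$ is attained. Their proof uses five lemmas, four of them quoted from earlier papers. It goes through four cases for each of three constructions and treats the zero shift by separate Hamming weight computations.

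Later work has widened the range of parameters. Tian {\it et al.} \cite{Tian} gave further direct constructions with ratio $1/2$. Xiao and Cao \cite{XC} passed to non-binary digits, again with four cases and a separate zero shift. Shen, Yang, and Zhou \cite{SYZ} obtained the ratio $1/2$ by concatenating two CCCs. The shortest earlier route to the result of \cite{WCL} that we know of combines their theorem with a construction of power-of-two CCCs, either from GBFs \cite{Chen08} or from paraunitary (PU) matrices \cite{WMGX}.

In this paper we replace all of these steps by one cancellation. The cancelling move, which complements the digit preceding a first disagreement, is due to Davis and Jedwab \cite{DJ}. In \cite{DJ,WCL,XC} it handles some of the terms, and other arguments handle the rest. Our contribution is an encoding under which it handles every term. To each path of the quadratic form we attach a digit of the sequence index at one end and a digit of the set index at the other, as the row and column indices appear in a product of PU matrices \cite{WMGX}. We then delete the digits that truncation forces to be zero. The cubic term by which \cite{WCL} raises the ratio from $1/4$ to $1/2$ arises from this deletion automatically.

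Section \ref{sec:pre} fixes the notation. Section \ref{sec:con} states the construction, recovers the results of \cite{WCL}, and compares the proofs. Section \ref{sec:end} concludes. The two short appendices contain the complete proofs, which rely on no cited result.

\section{Preliminaries and Definitions}\label{sec:pre}
Throughout, $q$ is a positive even integer and $\xi=e^{2\pi\sqrt{-1}/q}$, so that $\xi^{q/2}=-1$. The binary digits of a nonnegative integer $i$ are written $i_1,i_2,\ldots$, where $i=\sum_l i_l2^{l-1}$. The same convention applies to the integers $j$, $n$, $p$, and $e$.

\subsection{Correlation Functions}
Let ${\bm c}$ and ${\bm d}$ be sequences of length $L$ over $\mathbb{Z}_q$. Their {\em aperiodic cross-correlation} at a time-shift $u$ of either sign is
\[
\rho({\bm c},{\bm d};u)=\sum_{\substack{0\le i,j<L\\ j-i=u}}\xi^{c_j-d_i}.
\]

\subsection{Complementary Sets}
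\begin{defin}\label{def:MOCS}
For $0\le p<M$, let $C^p=\{{\bm c}^p_0,\ldots,{\bm c}^p_{N-1}\}$ be an indexed set of sequences of length $L$. These sets form an {\em $(M,N,L)$-MOCS} if, for all $e$, $p$, and $u$,
\[
\sum_{n=0}^{N-1}\rho({\bm c}^e_n,{\bm c}^p_n;u)=
\begin{cases}
NL, & u=0\text{ and }e=p,\\
0, & \text{otherwise.}
\end{cases}
\]
We call $M$ the {\em set size} and $N$ the {\em flock size}. A single set with this property is an {\em $(N,L)$-GCS}.
\end{defin}

Any subfamily of an MOCS is again an MOCS.

\subsection{Generalized Boolean Functions and Truncation}
A GBF is a map $f:\{0,1\}^m\to\mathbb{Z}_q$. Given $L\le 2^m$, we write ${\bm f}$ for the sequence with elements $f(i_1,\ldots,i_m)$, $0\le i<L$. In particular, ${\bm x}_l$ has $i$th element $i_l$. From now on,
\[
m\ge2,\qquad 0\le t\le m-1,\qquad L=2^{m-1}+2^t.
\]
For $0\le i<2^m$, call the digit $i_l$ {\em frozen} if $i_m=1$ and $t<l<m$. The inequality $i<L$ always holds when $i_m=0$, and it says $i-2^{m-1}<2^t$ when $i_m=1$. Hence
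\begin{equation}\label{eq:range}
i<L\iff\text{every frozen digit of $i$ is $0$.}
\end{equation}

\section{Construction of MOCSs from Binary Words}\label{sec:con}
We first give one general construction and then read off those of \cite{WCL}. Partition $\{1,\ldots,m-1\}$ into nonempty sets $I_1,\ldots,I_k$, and list the elements of $I_\alpha$ in any order as $\pi_\alpha=(\pi_\alpha(1),\ldots,\pi_\alpha(m_\alpha))$. Fix $g_0,\ldots,g_m\in\mathbb{Z}_q$. For a binary word, let
\[
Q(a_1,\ldots,a_r)=a_1a_2+a_2a_3+\cdots+a_{r-1}a_r .
\]
This is the count of adjacent pairs of ones familiar from the Rudin--Shapiro sequence \cite{BC}.

\begin{thm}\label{thm:main}
For $0\le n<2^{k+1}$, $0\le i<L$, and $0\le p<2^k$, let $W(n,i,p)$ be the list of words $w_0,w_1,\ldots,w_k$ given by
\begin{align*}
w_0&=(n_{k+1},\,i_m),\\
w_\alpha&=(n_\alpha,\,i_{\pi_\alpha(1)},\ldots,i_{\pi_\alpha(m_\alpha)},\,p_\alpha),\quad 1\le\alpha\le k,
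\end{align*}
with the frozen digits of $i$ deleted. Let ${\bm c}^p_n$ have $i$th element
\begin{equation}\label{eq:c}
c^p_{n,i}=\frac q2\sum_{\alpha=0}^{k}Q(w_\alpha)+\sum_{l=1}^{m}g_li_l+g_0 .
\end{equation}
Then the sets $C^p=\{{\bm c}^p_n:0\le n<2^{k+1}\}$ form a $(2^k,2^{k+1},2^{m-1}+2^t)$-MOCS.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{apx:thm}.
\end{IEEEproof}

\begin{eg}\label{eg:pair}
Take $q=2$, $m=4$, $t=2$, $\pi_1=(1)$, $\pi_2=(2,3)$, and all $g_l=0$. Theorem \ref{thm:main} gives a $(4,8,12)$-MOCS, with words
\begin{align*}
&(n_3,0),\ (n_1,i_1,p_1),\ (n_2,i_2,i_3,p_2)&&\text{for } 0\le i<8,\\
&(n_3,1),\ (n_1,i_1,p_1),\ (n_2,i_2,p_2)&&\text{for } 8\le i<12.
\end{align*}
Table \ref{tab:pair} shows three terms $(-1)^{c^2_{n,j}-c^0_{n,i}}$ from the correlation sums of $C^2$ and $C^0$. The letter before the first disagreement is underlined. Complementing it in both lists gives a partner term with the same shift and the opposite sign. In \cite{WCL}, these three terms require three different arguments.
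\end{eg}

\begin{table*}[t]
\caption{Three cancelling pairs in Example \ref{eg:pair}}\label{tab:pair}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
Shift & $(n,i,j)$ & $W(n,i,0)$ & $W(n,j,2)$ & Term & Partner & Term\\ \hline\hline
$1$ & $(0,7,8)$ & $\underline{0}0,\ 010,\ 0110$ & $\underline{0}1,\ 000,\ 001$ & $-1$ & $(4,7,8)$ & $+1$\\ \hline
$4$ & $(0,1,5)$ & $00,\ 010,\ 0\underline{0}00$ & $00,\ 010,\ 0\underline{0}11$ & $-1$ & $(0,3,7)$ & $+1$\\ \hline
$0$ & $(0,9,9)$ & $01,\ 010,\ 0\underline{0}0$ & $01,\ 010,\ 0\underline{0}1$ & $+1$ & $(0,11,11)$ & $-1$\\ \hline
\end{tabular}
\end{table*}

Parts (a), (b), and (c) below are Theorem 3, Theorem 4, and Corollary 5 of \cite{WCL}, respectively, with the same sequences and the same ordering hypothesis.

\begin{crly}\label{cor:WCL}
Suppose that the first $t$ entries of the concatenated list $\pi_1,\pi_2,\ldots,\pi_k$ are $1,\ldots,t$ in some order. Let
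\begin{align*}
f&=\frac q2\sum_{\alpha=1}^{k}\sum_{\beta=1}^{m_\alpha-1}x_{\pi_\alpha(\beta)}x_{\pi_\alpha(\beta+1)}+\sum_{l=1}^{m}g_lx_l+g_0,\\
{\bm b}_n&={\bm f}+\frac q2\left(\sum_{\alpha=1}^{k}n_\alpha{\bm x}_{\pi_\alpha(1)}+n_{k+1}{\bm x}_m\right),
\end{align*}
where $n$ runs over $0,\ldots,2^{k+1}-1$.
\begin{enumerate}
\item[(a)] The set $\{{\bm b}_n\}_n$ is a $(2^{k+1},L)$-GCS.
\item[(b)] Let $t\ge m_1$, and let $k'\le k$ be maximal subject to $m_1+\cdots+m_{k'}\le t$. The sets
\[
\left\{{\bm b}_n+\frac q2\sum_{\alpha=1}^{k'}p_\alpha{\bm x}_{\pi_\alpha(m_\alpha)}\right\}_n
\]
with $0\le p<2^{k'}$ form a $(2^{k'},2^{k+1},L)$-MOCS.
\item[(c)] Let $t=m_1+\cdots+m_{k-1}+\beta'$ with $1\le\beta'\le m_k$, and put $y=x_mx_{\pi_k(\beta')}+(1-x_m)x_{\pi_k(m_k)}$. The sets
\[
\left\{{\bm b}_n+\frac q2\left(\sum_{\alpha=1}^{k-1}p_\alpha{\bm x}_{\pi_\alpha(m_\alpha)}+p_k{\bm y}\right)\right\}_n
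\]
with $0\le p<2^k$ form a $(2^k,2^{k+1},L)$-MOCS.\footnote{Part (c) is the sense in which \cite{WCL} calls $1/2$ the maximal achievable ratio: it is the best ratio of the constructions given there. It is not an upper bound for all MOCSs of these lengths, since CCCs of lengths $10\cdot2^r$ exist \cite{KMP}.}
\end{enumerate}
\end{crly}
\begin{IEEEproof}
See Appendix \ref{apx:cor}, which only expands \eqref{eq:c}.
\end{IEEEproof}

Let us compare this proof with the concatenation route to part (c). That route has three stages: prove the CCC theorem for power-of-two lengths, identify the first $2^{m-1}$ and the last $2^t$ elements as two such CCCs, and prove that they can be joined. The direct proof of the first stage (see, e.g., \cite[Th.~4.1]{XC}) already contains the Davis--Jedwab move, together with a character sum over $n$ and a balance argument at the zero shift. The last stage is proved in \cite[Th.~5]{SYZ} over three ranges of shifts. With PU matrices these case distinctions can be avoided, but the three stages remain. One must then also translate correlations into polynomial matrices and extract the GBFs from a Kronecker product of matrix products. Appendix \ref{apx:thm} uses the Davis--Jedwab move alone, applied once to the sum in Definition \ref{def:MOCS}.

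Theorem \ref{thm:main} also says more than Corollary \ref{cor:WCL}. It needs no ordering hypothesis, and it completes every family in (a) and (b) to one with ratio $1/2$. In particular it covers $t=0$, which \cite{WCL} left for future work. We do not claim new parameters, in view of \cite{Tian,SYZ}. When all digits of a path are frozen, its word contributes the product $n_\alpha p_\alpha$; such products also occur in the CCCs of Prakash and Kumar \cite{PK}.

\begin{eg}
Take $q=2$, $m=3$, $t=0$, $\pi_1=(1,2)$, and all $g_l=0$. Then $c^p_{n,i}=n_1i_1+i_1i_2+i_2p_1$ for $i<4$, and $c^p_{n,4}=n_2+n_1p_1$. The resulting $(2,4,5)$-MOCS is
\begin{align*}
C^0&=\{(00010),(01000),(00011),(01001)\},\\
C^1&=\{(00100),(01111),(00101),(01110)\}.
\end{align*}
\end{eg}

\section{Conclusion}\label{sec:end}
The three constructions of \cite{WCL} are subfamilies of the MOCS in Theorem \ref{thm:main}, whose correlation properties follow from one pairing. The layout of the words does the work of the earlier lemmas and cases. Their first letters are shared, so a disagreement always has a predecessor. The digits that must stay fixed are either last letters or deleted, so that predecessor can always be complemented.

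\appendices
\section{Proof of Theorem \ref{thm:main}}\label{apx:thm}
\begin{IEEEproof}
Fix $e$, $p$, and $u$. The sum in Definition \ref{def:MOCS} is
\begin{equation}\label{eq:sum}
\sum_{(n,i,j)}\xi^{\,c^e_{n,j}-c^p_{n,i}},
\end{equation}
taken over $0\le n<2^{k+1}$ and $0\le i,j<L$ with $j-i=u$. If $u=0$ and $e=p$, it consists of $2^{k+1}L$ ones. Otherwise $(i,p)\ne(j,e)$ in every term, and we cancel the terms in pairs.

The list $W(n,i,p)$ determines $i$ and $p$: the word $w_0$ gives $i_m$ and so tells which digits were deleted, and those digits are $0$ by \eqref{eq:range}. Hence $W(n,i,p)\ne W(n,j,e)$. Let $w_\alpha$ and $w'_\alpha$ be the first words in which these two lists differ. They are formed from the same digit positions, because either $\alpha=0$, or $w_0=w'_0$ and thus $i_m=j_m$. They also begin with the same digit of $n$. Therefore
\[
w_\alpha=(v,\,a,\,b,\ldots),\qquad w'_\alpha=(v,\,a,\,1-b,\ldots)
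\]
for some letters $a,b$ and a possibly empty word $v$.

Since $a$ is not a last letter, it is a digit of $n$ or a common unfrozen digit $i_l=j_l$ with $l<m$. Complement this digit, in $n$ or in both $i$ and $j$. This leaves $i_m$, $j_m$, and the frozen digits unchanged, so $i,j<L$ still holds by \eqref{eq:range}. It also preserves every difference $j_s-i_s$, and hence both $j-i$ and $\sum_s g_s(j_s-i_s)$. We have thus reached a different triple of \eqref{eq:sum}. Only the letter $a$ has changed in the two lists, so their first disagreement has not moved, and the same rule leads back to the original triple.

Finally, the products within $(v,a)$ cancel in $Q(w'_\alpha)-Q(w_\alpha)$, so this difference involves $a$ only through
\[
a(1-b)-ab=(-1)^b a .
\]
By \eqref{eq:c}, complementing $a$ changes $c^e_{n,j}-c^p_{n,i}$ by $\pm q/2$. The two paired terms therefore sum to zero, and \eqref{eq:sum} vanishes.
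\end{IEEEproof}

\section{Proof of Corollary \ref{cor:WCL}}\label{apx:cor}
\begin{IEEEproof}
For $1\le\alpha\le k$, let $z_\alpha$ be the letter preceding $p_\alpha$ in $w_\alpha$. By the ordering hypothesis and \eqref{eq:range}, the digits deleted from $(n_\alpha,i_{\pi_\alpha(1)},\ldots,i_{\pi_\alpha(m_\alpha)})$ are trailing zeros, which contribute nothing to $Q$. Hence
\[
Q(w_\alpha)=n_\alpha i_{\pi_\alpha(1)}+\sum_{\beta=1}^{m_\alpha-1}i_{\pi_\alpha(\beta)}i_{\pi_\alpha(\beta+1)}+p_\alpha z_\alpha .
\]
Together with $Q(w_0)=n_{k+1}i_m$, this turns \eqref{eq:c} into
\[
c^p_{n,i}=b_{n,i}+\frac q2\sum_{\alpha=1}^{k}p_\alpha z_\alpha ,
\]
where $b_{n,i}$ is the $i$th element of ${\bm b}_n$. So the set in (a) is $C^0$.

If $m_1+\cdots+m_\alpha\le t$, nothing is deleted from $w_\alpha$, and $z_\alpha=i_{\pi_\alpha(m_\alpha)}$. So the sets in (b) are the $C^p$ with $p<2^{k'}$.

In (c), the same formula for $z_\alpha$ holds for all $\alpha<k$, while $z_k$ equals $i_{\pi_k(m_k)}$ if $i_m=0$ and $i_{\pi_k(\beta')}$ if $i_m=1$. Thus $z_k$ is the $i$th element of ${\bm y}$, and the sets in (c) are all the $C^p$. Each assertion now follows from Theorem \ref{thm:main}.
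\end{IEEEproof}

\end{document}
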